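\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf Superspecial curves in characteristic $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without using a computer, that Wiman's curve is the only superspecial curve of genus $5$ in characteristic $7$. This was the last open genus in that characteristic. It follows that there are exactly nine superspecial curves of positive genus in characteristic $7$, and exactly nine maximal curves of positive genus over $\F_{49}$. We also exclude genus $14$ in characteristic $11$ and genera $20$, $21$, $22$ in characteristic $13$.
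\end{abstract}

\section{Introduction}

Let $p$ be a prime and $k$ an algebraic closure of $\F_p$. All curves are nonsingular, projective and geometrically irreducible, and affine equations stand for their nonsingular projective models. A curve is \emph{superspecial} if its Jacobian becomes a product of supersingular elliptic curves over $k$. Equivalently, the Cartier operator kills every regular differential. A curve of genus $g$ over $\F_{p^2}$ is \emph{maximal} if it has $p^2+1+2gp$ rational points. Maximal curves over $\F_{p^2}$ are superspecial.

By Ekedahl's bound $2g\le p^2-p$ \cite{Ek}, each characteristic has only finitely many superspecial curves, so one can ask for the complete list. Such a list has so far been available only for $p\le5$.

For $p=7$ the following is known. In genus at most $3$ the curves are counted by class numbers \cite{IKO,Has,Brock}. Kudo and Harashita \cite{KH4} excluded genus $4$ by a Gr\"obner basis computation. Arakelian, Tafazolian and Torres \cite{ATT} then showed that the positive genera which occur are $1,2,3,5,7,9,21$. The curves of genus $7$, $9$ and $21$ are unique \cite{FGP,FGT,RS}. In genus $5$, Kudo and Harashita \cite{KH5} showed by computer that there is no trigonal example. The non-trigonal curves, which form a dense open part of the moduli space, remained open; see \cite[Section 4]{Kudo}. We settle this case.

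\begin{theo}\label{A}
Up to isomorphism over $k$, there is exactly one superspecial curve of genus $5$ in characteristic $7$, namely Wiman's curve
\[
W:\quad y^2=x^4+1,\qquad z^2=x^4-1 .
\]
\end{theo}

To our knowledge, this is the first complete enumeration in genus $5$ in a characteristic where such curves exist. Together with the results above it gives the whole list.

\begin{theo}\label{B}
Up to isomorphism over $k$, there are exactly nine superspecial curves of positive genus in characteristic $7$:
\[
\begin{array}{c|l}
g&\text{curves}\\ \hline
1& y^2=x^3+x\\
2& y^2=x^5+x\\
3& y^2=x^7+x,\quad\text{and}\quad x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0\ \text{ for } a=0,-3\\
5& W\\
7& y^{16}=x^9-x^{10}\\
9& y^4=x^7+x\\
21& y^8=x^7+x
\end{array}
\]
\end{theo}

One step of the proof works for every $p\ge 7$. It answers four of the cases listed as open in \cite[Section 4]{ATT}.

\begin{theo}\label{C}
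There is no superspecial curve of genus $14$ in characteristic $11$, and none of genus $20$, $21$ or $22$ in characteristic $13$.
\end{theo}

These results concern small characteristics only. We do not decide whether superspecial curves of genus $4$ or $5$ exist for all large $p$; see \cite{Oh} for the computational evidence. Theorem \ref{B} relies on the computer results of \cite{KH4} and \cite{FGP}, whereas Theorems \ref{A} and \ref{C} rely on none.

The proof of Theorem \ref{A} has three steps. First, we show that the Frobenius linear system of the curve is its canonical system and that the curve is not trigonal. This determines the gap sequence at every point, and shows that exactly $24$ points have Weierstrass semigroup $\langle4,6,7\rangle$. The tool is St\"ohr--Voloch theory \cite{SV}, applied to maximal curves as in \cite{FGT,ATT}.

Second, we observe that every half-canonical pencil ramifies only at these $24$ points. Counting this ramification in two ways produces two bielliptic involutions. The link between such pencils and bielliptic involutions in genus $5$ goes back to Accola \cite{Acc}.

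Third, the two involutions give equations $y^2=f(x)$, $z^2=h(x)$, and the gap sequences at the branch points determine $f$ and $h$.

Section \ref{sec2} studies the Frobenius linear system. Section \ref{sec3} reduces the problem to curves with two bielliptic involutions. The theorems are proved in Section \ref{sec4}. Section \ref{sec5} classifies the maximal curves over $\F_{49}$ and checks the list in low genus against the mass formula.

\section{The Frobenius linear system}\label{sec2}

\subsection{General facts on maximal curves}\label{facts}

We use the following known results, for curves of genus $g\ge1$.
\begin{enumerate}
\item[(F1)] A superspecial curve has a model over $\F_{p^2}$ with $p^2+1\pm2gp$ rational points. In particular it has a maximal model if $2gp>p^2+1$. If it is hyperelliptic and $p$ is odd, then $2g\le p-1$. See \cite[Theorem 1.1 and its proof]{Ek}.
\item[(F2)] Let $C$ be maximal over $\F_{p^2}$, with Frobenius morphism $\Phi$. Let $P_0$ be a rational point and put $D=(p+1)P_0$. Then $pP+\Phi(P)\sim D$ for all $P\in C(k)$ \cite{FGT}, and $D$ is very ample \cite[Theorem 2.5]{KT}.
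\item[(F3)] Let $N$ be an $(n+1)$-dimensional space of sections of a line bundle of degree $d$, without base points. Let $j_0(P)<\dots<j_n(P)$ be the orders of vanishing of its nonzero elements at $P$. For all but finitely many $P$ they form a fixed sequence $\epsilon_0<\dots<\epsilon_n$, and $j_i(P)\ge\epsilon_i$ always. The $\epsilon_i$ smaller than $p$ are consecutive integers starting from $0$. There is an effective divisor $R$ with
\[
\deg R=(2g-2)\sum_i\epsilon_i+(n+1)d,\qquad v_P(R)\ge\sum_i\bigl(j_i(P)-\epsilon_i\bigr).
\]
Equality holds at $P$ if $\det\bigl(\binom{j_i(P)}{\epsilon_l}\bigr)_{i,l}\not\equiv0 \pmod p$. See \cite[Section 1]{SV}.
\end{enumerate}

For the rest of this section $C$ is maximal over $\F_{p^2}$, and ``rational'' means $\F_{p^2}$-rational. We write $O(P)$ for the set of orders of $H^0(D)$ at $P$, and $R$ for the divisor attached to $H^0(D)$ by (F3).

\begin{lem}\label{orders}
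Put $h^0(D)=n+1$. Each set $O(P)$ contains $0$ and $1$. Its largest element is $p+1$ if $P$ is rational, and $p$ otherwise. The generic orders are $0,1,\dots,n-1,p$, and
\begin{equation}\label{w}
w:=\deg R-\#C(\F_{p^2})=n(n-1)(g-1)-(p+1)(p-n)\ \ge\ 0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $D$ is very ample. By (F2), $p+1$ is an order at rational points and $p$ is an order at the others. If $p+1\in O(P)$, then $P\sim\Phi(P)$, so $P$ is rational. The generic orders now follow from (F3). Since $\#C(\F_{p^2})=p(2g-2)+(p+1)^2$, we get the formula for $w$. Finally $v_P(R)\ge1$ at every rational point, so $w\ge0$.
\end{proof}

\subsection{Curves on cubic scrolls}

The hypothesis of the next proposition holds when $D$ embeds $C$ in a cubic scroll in $\bP^4$.

\begin{prop}\label{scroll}
Assume $p\ge7$ and $h^0(D)=5$. Let $x:C\to\bP^1$ be a morphism of degree $m$ whose fibre $L$ satisfies $h^0(D-L)\ge3$. Then $p+1=3m$, and $m-1$ divides $2g$.
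\end{prop}

\begin{proof}
Riemann--Roch gives $g\ge p-3$. So $C$ is not hyperelliptic by (F1), and $m\ge3$. Since $\deg(D-L)\ge2$, we have $m<p$, so $x$ is separable and tamely ramified.

Choose a $3$-dimensional subspace $N\subset H^0(D-L)$. Fix a point $P$. Let $O_N(P)$ be the set of orders of $N$ at $P$, let $e$ be the ramification index of $x$ at $P$, and put $t=\max O(P)$. The pencil defining $x$ has sections of orders $0$ and $e$ at $P$. Hence
\begin{equation}\label{shift}
\nu\in O(P),\quad \nu+e\in O(P),\quad \nu\le p+1-m\qquad\text{for all }\nu\in O_N(P).
\end{equation}

If $e=1$, then $\nu+1\le p-1<t$. So $O_N(P)$ and its translate by $1$ both lie in the four-element set $O(P)\smallsetminus\{t\}$, which contains $0$. This forces $O_N(P)=\{0,1,2\}$.

It follows that the ordinary Wronskian of $N$ is nonzero. Its divisor has degree $3(2g-2)+3(p+1-m)$. The orders of $N$ are smaller than $p$, so its multiplicity at any point $P$ is exactly $v_P=\bigl(\sum_{\nu\in O_N(P)}\nu\bigr)-3$. Subtracting three times the Hurwitz formula $\sum_P(e-1)=2g-2+2m$, we obtain
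\begin{equation}\label{balance}
\sum_P\delta_P=3(p+1-3m),\qquad\text{where }\delta_P=v_P-3(e-1).
\end{equation}
Only ramification points contribute to this sum.

Now let $e\ge2$. Split $O(P)$ into maximal arithmetic progressions of difference $e$. By \eqref{shift}, at least three of its five elements are not the last term of their progression, so there are at most two progressions. One starts at $0$ and the other at $1$. This leaves four types:
\[
\begin{array}{c|l|l|c|l}
&O(P)&O_N(P)&\delta_P&\text{possible only if}\\ \hline
\rm(a)&0,1,e,2e,3e&0,e,2e&0&p=3m-1\\
\rm(b)&0,1,e+1,2e+1,3e+1&1,e+1,2e+1&3&p=3m+1\text{ or }3m-2\\
\rm(c)&0,1,e,e+1,2e&0,1,e&-(2e-1)&p=2m-1\\
\rm(d)&0,1,e,e+1,2e+1&0,1,e+1&-(2e-2)&p=2m\pm1
\end{array}
\]
For the last column, note that $t-e\in O_N(P)$ in each type. Thus $t-e\le p+1-m$, and since $e\le m$, the pair $(t,e)$ is $(p+1,m)$, $(p,m)$ or $(p,m-1)$. The column follows because $p$ is prime to $6$.

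Suppose that all ramification points have type (c) or (d). Then $p+1\ge2m$, so the right side of \eqref{balance} is at least $-3m$. The left side is at most $-2(2g-2+2m)<-3m$, a contradiction. Hence some point has type (a) or (b), and $p\in\{3m-2,3m-1,3m+1\}$. Types (c) and (d) need $p\le2m+1$, so they can occur only if $(p,m)=(7,3)$.

Suppose $(p,m)=(7,3)$. Then there are $b$ points of type (b), with $e=2$, and $d$ points of type (d), with $e=3$. We have $3b-4d=-3$ and $b+2d=2g+4$. So $5b=4g+5$, and $b\ge5$. But points of type (b) are base points of $N$, and a net of degree $5$ has at most three base points. This case is therefore impossible.

In the remaining cases only types (a) and (b) occur. If $p=3m-2$, the two sides of \eqref{balance} have opposite signs. If $p=3m+1$, then \eqref{balance} allows only two ramification points, which forces $g=0$. Hence $p=3m-1$, and every ramification point has $e=m$. The Hurwitz formula shows that $m-1$ divides $2g$.
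\end{proof}

\subsection{Weierstrass points in genus $5$}

By (F1), a superspecial curve of genus $5$ in characteristic $7$ has a maximal model over $\F_{49}$.

\begin{prop}\label{weier}
Let $p=7$ and $g=5$. Then $D$ is canonical, and $C$ is neither hyperelliptic nor trigonal. At a non-rational point $O(P)=\{0,1,2,3,7\}$. At a rational point
\[
O(P)=\{0,1,2,3,8\}\qquad\text{or}\qquad O(P)=\{0,1,2,4,8\},
\]
and the second possibility occurs at exactly $24$ points.
\end{prop}

\begin{proof}
As $\deg D=8$, either $D$ is canonical or $h^0(D)=4$. In the second case \eqref{w} gives $w=-8$. So $D$ is canonical, and $w=24$. The curve is not hyperelliptic by (F1). A trigonal fibre $L$ would have $h^0(D-L)=3$, and Proposition \ref{scroll} would give $8=3\cdot3$. So $C$ is not trigonal, which recovers \cite[Theorem A]{KH5}.

The Weierstrass gaps at $P$ are the five numbers $j+1$ with $j\in O(P)$. They include $1,2,3$. At a non-rational point $8$ is a gap, hence so is $4$. At a rational point $9$ is a gap, hence so is $4$ or $5$. This gives the three stated sets.

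In each case the matrix in (F3) is triangular, with diagonal entries in $\{1,4,8\}$. So $v_P(R)$ equals $0$, $1$ and $2$ respectively. The number of points of the last kind is therefore $w=24$.
\end{proof}

\section{Reduction}\label{sec3}

In this section $C$ is a superspecial curve of genus $5$ in characteristic $7$, and we work over $k$. Let $\Sigma$ be the set of the $24$ points with $O(P)=\{0,1,2,4,8\}$.

\subsection{Half-canonical pencils}

Let $\Theta$ be the finite set of classes of line bundles $\theta$ with $\theta^{\otimes2}\cong\omega_C$ and $h^0(\theta)\ge2$. Since $C$ has no pencil of degree at most $3$, each $\theta\in\Theta$ has $h^0(\theta)=2$ and no base point. It defines a tamely ramified morphism $x_\theta:C\to\bP^1$ of degree $4$.

For $P\in\Sigma$, the divisor $8P$ is canonical and $4$ is not a gap. Hence $\theta_P:=\cO(4P)$ belongs to $\Theta$. Let $m(P)$ be the number of $\theta\in\Theta$ such that $x_\theta$ has ramification index $2$ at $P$.

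\begin{lem}\label{count}
We have $16\,\#\Theta=72+\sum_{P\in\Sigma}m(P)$.
\end{lem}

\begin{proof}
Suppose $x_\theta$ has ramification index $e>1$ at a point $P$. Products of two sections of $\theta$ show that $e,2e\in O(P)$. By Proposition \ref{weier}, $P\in\Sigma$ and $e\in\{2,4\}$. Moreover $e=4$ if and only if $\theta=\theta_P$. The ramification divisor of each $x_\theta$ has degree $16$. When we sum over $\Theta$, each $P\in\Sigma$ contributes $3+m(P)$.
\end{proof}

A \emph{half-fibre} of $\theta$ is an effective divisor $A$ with $2A\in|\theta|$. Distinct half-fibres of $\theta$ have disjoint supports. If $A$ and $B$ are half-fibres of $\theta$, then $\cO(A+B)$ is a theta characteristic with $h^0=1$ or $2$. We say that $A$ and $B$ are \emph{linked} if $h^0(A+B)=2$.

\begin{lem}\label{link}
\begin{enumerate}
\item[\rm(1)] Being linked is an equivalence relation on the half-fibres of $\theta$, with at most two classes.
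\item[\rm(2)] For $P\in\Sigma$, the class of the half-fibre $2P$ of $\theta_P$ has $m(P)+1$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A,B,B'$ be distinct half-fibres. Choose $x=x_\theta$ so that they lie over $\infty,\beta,\beta'$. The divisors $\eta=B-A$ and $\eta'=B'-A$ satisfy $2\eta=\operatorname{div}(x-\beta)$ and $2\eta'=\operatorname{div}(x-\beta')$. By \cite[Theorem 1]{Howe}, their Weil pairing is
\[
e_2(\eta,\eta')=\prod_Q\frac{(x-\beta')^{v_Q(\eta)}}{(x-\beta)^{v_Q(\eta')}}(Q)
=\frac{(\beta-\beta')^2}{(\beta'-\beta)^2}=1,
\]
as the points of $A$ contribute $1$. By Mumford's theorem \cite{Mum}, the function $\eta\mapsto h^0(\theta\otimes\eta)-h^0(\theta)\bmod2$ is a quadratic form on the $2$-torsion of the Jacobian, and its bilinear form is the Weil pairing. Hence
\[
h^0(A+B)+h^0(A+B')+h^0(B+B')\equiv0\pmod 2 .
\]
So either one or all three of these pairs are linked. This gives transitivity, and it excludes three distinct classes.

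(2) Suppose $x_\theta$ has index $2$ at $P$, with fibre $2P+A$. Then $4P+2A\sim8P$. So $A$ is a half-fibre of $\theta_P$, different from $2P$ and linked to it. Conversely, such a half-fibre $A$ does not contain $P$, so $\cO(2P+A)$ is an element of $\Theta$ with index $2$ at $P$. The two constructions are inverse to each other.
\end{proof}

\subsection{Bielliptic involutions}

An involution of $C$ is \emph{bielliptic} if its quotient has genus $1$. It then has $8$ fixed points.

\begin{lem}\label{local}
For $P\in\Sigma$ we have $m(P)\le3$. If $m(P)\ge2$, then $P$ is fixed by a bielliptic involution.
\end{lem}

\begin{proof}
The Weierstrass semigroup at $P$ is $\langle4,6,7\rangle$. Let $S$ be the ring of functions regular outside $P$, and choose $x,y,z\in S$ with poles of orders $4,6,7$. Then $S$ is a free $k[x]$-module with basis $1,y,z,yz$. Expand $y^2$ in this basis and complete the square. We may then assume that
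\[
y^2=f(x)+\ell(x)z,\qquad \deg f=3,\quad\deg\ell\le1 .
\]

Let $A\ne2P$ be a half-fibre of $\theta_P$ linked to $2P$. Then $\operatorname{div}(x-\alpha)=2A-4P$ for some $\alpha\in k$, and $\alpha$ determines $A$. Take a function $\varphi$ with polar divisor $2P+A$. Both $v=(x-\alpha)\varphi$ and $u=(x-\alpha)\varphi^2$ lie in $S$, and $v$ has a pole of order exactly $6$. After scaling, $v=y+\mu(x)$ with $\deg\mu\le1$. Reducing $v^2=(x-\alpha)u$ modulo $(x-\alpha)S$ gives
\[
f(\alpha)+\mu(\alpha)^2+2\mu(\alpha)y+\ell(\alpha)z=0 .
\]
Hence $\mu(\alpha)=f(\alpha)=\ell(\alpha)=0$.

By Lemma \ref{link} (2), $f$ and $\ell$ have at least $m(P)$ common roots. So $m(P)\le3$, and $m(P)\ge2$ implies $\ell=0$. In that case $k(x,y)$ has index $2$ in $k(C)$ and genus at most $1$. Its genus is $1$ because $C$ is not hyperelliptic. The corresponding involution fixes $P$, the only pole of $x$.
\end{proof}

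\begin{prop}\label{two}
The curve $C$ has at least two bielliptic involutions.
\end{prop}

\begin{proof}
Let $\Sigma'\subset\Sigma$ be the set of points fixed by no bielliptic involution. For $P\in\Sigma'$ we have $m(P)\le1$, so the class of $2P$ has at most two elements. By Lemma \ref{link} (1), a given $\theta\in\Theta$ equals $\theta_P$ for at most four points $P\in\Sigma'$.

Suppose there is no bielliptic involution. Then $\Sigma'=\Sigma$ and $\#\Theta\ge6$, while Lemma \ref{count} gives $16\,\#\Theta\le72+24$. So $\#\Theta=6$, and every $\theta\in\Theta$ equals $\theta_P$ for exactly four points $P$. The four divisors $2P$ fill both classes of half-fibres of $\theta$. Thus every half-fibre of every element of $\Theta$ is twice a point. Now take linked half-fibres $2P$ and $2Q$ with $P\ne Q$. Then $\cO(2P+2Q)$ lies in $\Theta$ and has the half-fibre $P+Q$, a contradiction.

Suppose there is exactly one, with quotient map $\pi:C\to E$. Then $\#\Sigma'\ge16$, so $\sum m(P)\le3\cdot8+16=40$. Lemma \ref{count} gives $\#\Theta\le7$.

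On the other hand, $\omega_C=\pi^*H$ for a line bundle $H$ of degree $4$ on $E$. The four square roots of $H$ pull back to elements of $\Theta$. These are distinct, because pull-back by a ramified double cover is injective on Picard groups. Their pencils factor through $\pi$, so they are totally ramified only at fixed points of the involution. The points of $\Sigma'$ therefore give at least four further elements of $\Theta$. Thus $\#\Theta\ge8$, a contradiction.
\end{proof}

\begin{cor}\label{model}
The curve $C$ has equations $y^2=f(x)$, $z^2=h(x)$, where each equation defines a curve of genus $1$ and the two branch sets in $\bP^1$ are disjoint.
\end{cor}

\begin{proof}
Let $G$ be generated by two distinct bielliptic involutions. Each acts as $-1$ on a $4$-dimensional subspace of $H^0(\omega_C)$, so both act as $-1$ on some $3$-dimensional subspace. This subspace defines a $G$-invariant morphism $C\to\bP^2$ whose image has degree at least $2$. The degree of $C$ over the image is then at most $8/2=4$, and it is at least $\#G\ge4$. So $G\cong(\mathbb Z/2)^2$, and $C/G$ is a conic. This gives the equations. By the Hurwitz formula $C\to C/G$ has $8$ branch points, so the two branch sets are disjoint.
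\end{proof}

\section{Main results}\label{sec4}

\subsection{Genus $5$ in characteristic $7$}

\begin{proof}[Proof of Theorem \ref{A}]
We first check that $W$ is superspecial. Its regular differentials are spanned by pull-backs from the curves $w^2=F(x)$ with $F=x^4+1$, $x^4-1$ and $x^8-1$, of genera $g'=1,1,3$. Such a curve is superspecial if the coefficients of $x^{7i-j}$ in $F^3$ vanish for $1\le i,j\le g'$. This holds in all three cases.

Conversely, let $C$ be superspecial of genus $5$, written as in Corollary \ref{model}. Choose the coordinate so that $f=x^4+\lambda x^2+1$ with $\lambda^2\ne4$. Let $B\subset\bP^1$ be the branch set of $z^2=h(x)$.

Put $\omega=dx/(yz)$. The differentials $\omega,x\omega,x^2\omega$ come from the genus $3$ curve $w^2=fh$, and $y\omega$ comes from $z^2=h$. So all four are regular. Let $P$ lie over a finite point $\alpha\in B$. At $P$, the form $\omega$ has order $0$, the function $x-\alpha$ has order $2$, and $y$ is a power series in $x-\alpha$. Let $T(x)$ be its Taylor polynomial of degree $2$. Unless $y'''(\alpha)=0$, the regular differential $(y-T(x))\omega$ has order exactly $6$ at $P$. Proposition \ref{weier} forbids the order $6$. Since
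\[
8y^5y'''=4f^2f'''-6ff'f''+3f'^3=24(\lambda^2-4)\,x(x^4-1),
\]
we conclude that
\begin{equation}\label{oct}
B\subset\{0,\infty,\pm1,\pm i\},\qquad i^2=-1 .
\end{equation}

These six points are the vertices of an octahedron. Its rotation group normalizes the group $\{x\mapsto\pm x^{\pm1}\}$, whose orbits of size four are exactly the root sets of the separable quartics $x^4+\lambda x^2+1$. So rotations preserve the shape of $f$. After a rotation, $B$ is $\{\pm1,\pm i\}$ or $\{0,\infty,1,i\}$, according as the two missing vertices are opposite or adjacent.

The elliptic curve branched over $B$ is a quotient of $C$, hence supersingular. The Hasse polynomial $1+9t+9t^2+t^3$ of the Legendre family takes the nonzero value $8(i-1)$ at $t=i$. This excludes the second possibility, so we may take $h=x^4-1$.

Now exchange the roles of $f$ and $h$. In the coordinate $u=x/\zeta$ with $\zeta^4=-1$ we have $h=-(u^4+1)$. By \eqref{oct}, the roots of $f$, which are finite and nonzero, satisfy $u^4=1$. Thus $f=x^4+1$ and $C\cong W$.
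\end{proof}

\subsection{All genera in characteristic $7$}

\begin{proof}[Proof of Theorem \ref{B}]
For $g\ge4$, a superspecial curve has a maximal model over $\F_{49}$ by (F1). By \cite[Corollary 4.3]{ATT}, its genus is $5$, $7$, $9$ or $21$. Genus $5$ is covered by Theorem \ref{A}. In genera $7$, $9$ and $21$ the maximal curve is unique, by \cite{FGP}, \cite{FGT} and \cite{RS} respectively. The equations in these genera, and the three hyperelliptic or elliptic equations in the table, are those of \cite[Section 4]{ATT}.

For $g=1,2,3$, the number of principally polarized superspecial abelian varieties of dimension $g$ is a class number \cite[Theorem 2.10]{IKO}. For $p=7$ it equals $1,2,5$ respectively \cite{HI,Has}. In these dimensions the indecomposable ones are exactly the Jacobians \cite{OU}. There is one decomposable surface and there are two decomposable threefolds. So there are $1,1,3$ superspecial curves of genus $1,2,3$.

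It remains to show that the two quartics $Q_a$ in the table are superspecial and not isomorphic. They are smooth because $a\ne-1,\pm2$. The regular differentials on $Q_a$ are spanned by pull-backs from its quotients by the three sign changes. Each quotient is isomorphic over $k$ to $w^2=x^4+bx^2+1$ with $b=2a/(a+2)$. Its Hasse invariant $b^3+6b$ vanishes for $a=0$, where $b=0$, and for $a=-3$, where $b=-1$.

The Hessian of $Q_0$ is a multiple of $(xyz)^2$. The Hessian of $Q_{-3}$ restricts on $z=0$ to $216(x^2+y^2)(2x^4-x^2y^2+2y^4)$, which is not a square. Hence $Q_0\not\cong Q_{-3}$.
\end{proof}

\subsection{Characteristics $11$ and $13$}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose such a curve $C$ exists. By (F1) we may assume that it is maximal. Inequality \eqref{w} excludes $h^0(D)\le4$. If $h^0(D)\ge6$, then Castelnuovo's bound \cite[(2.3)]{ATT} gives $g\le(p-2)^2/8$, which is false here. So $D$ embeds $C$ in $\bP^4$.

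We claim that $C$ lies on three linearly independent quadrics. Since $w<\#C(\F_{p^2})$, some rational point $P$ has $v_P(R)=1$, and so $O(P)=\{0,1,2,3,p+1\}$. Let $V_i$ be the image of $\operatorname{Sym}^iH^0(D)$ in $H^0(iD)$. Let $S_i$ be the set of those orders of $V_i$ at $P$ which are at most $p$. Multiplication by the section with divisor $(p+1)P$ shows that
\[
\dim V_i\ge\dim V_{i-1}+\#S_i .
\]
Equality holds for $i=2$, because $V_1=H^0(D)$.

If the claim fails, then $\dim V_2\ge13$ and $\#S_2\ge8$. So $S_2$ contains $0,\dots,6$ and some $j$ with $7\le j\le p$. Then $S_3$ contains $0,\dots,9$ and $\max(j,10)$, so $\dim V_3\ge24$. For $(p,g)=(11,14)$ this contradicts $h^0(3D)=23$. For $p=13$ we further get $S_4=\{0,\dots,13\}$ and $\dim V_4\ge38$. This contradicts $h^0(4D)=57-g\le37$, and the claim follows.

Since $\deg C>8$, B\'ezout's theorem shows that $C$ is not an irreducible component of the intersection of the three quadrics. So $C$ lies in a larger component $X$. The quadrics are irreducible, so $X$ is a nondegenerate surface of degree $3$ or $4$. In degree $4$ it would be the complete intersection of two of the quadrics, and could not lie on the third. So $X$ has degree $3$, and it is a rational normal scroll, possibly a cone \cite{EH}.

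The ruling of $X$ defines a morphism $C\to\bP^1$. A general fibre $L$ lies on a line, so $h^0(D-L)\ge3$. Proposition \ref{scroll} now gives $3\mid14$ if $p=13$. If $p=11$ it gives $m=4$ and $3\mid28$. Both are absurd.
\end{proof}

\section{Isomorphisms and automorphism groups}\label{sec5}

\subsection{Isomorphisms over $\F_{49}$}

\begin{cor}
Up to isomorphism over $\F_{49}$, there are exactly nine maximal curves of positive genus over $\F_{49}$, one for each curve in Theorem \ref{B}.
\end{cor}

\begin{proof}
The seven curves other than the quartics have maximal models by (F1) and \cite[Section 4]{ATT}. The Jacobian of each quartic is isogenous over $\F_7$ to a product of supersingular elliptic curves over $\F_7$. These have trace $0$, so the quartic is maximal over $\F_{49}$.

Let $\psi$ be an isomorphism over $k$ between two maximal curves. Frobenius acts as $-7$ on both Jacobians, so the map of Jacobians induced by $\psi$ is defined over $\F_{49}$. This settles genus $1$. In higher genus $\psi$ is determined by the induced map, so $\psi$ is defined over $\F_{49}$ too.
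\end{proof}

\subsection{Compatibility with the mass formula}

The class numbers quoted above can be checked against the mass formula \cite{HI,Ek}. For $p=7$, it says that the sum of $1/\#\Aut$ over the principally polarized superspecial abelian varieties is $6\cdot50/5760$ in dimension $2$, and $6\cdot50\cdot342/2903040$ in dimension $3$.

The first five curves of Theorem \ref{B} have automorphism groups of orders $4,48,672,96,24$, where we fix the origin in genus $1$. For the two quartics the order doubles on passing to the polarized Jacobian. Listing the decomposable varieties first, we find
\[
\frac1{32}+\frac1{48}=\frac{6\cdot50}{5760},\qquad
\frac1{384}+\frac1{192}+\frac1{672}+\frac1{192}+\frac1{48}=\frac{6\cdot50\cdot342}{2903040},
\]
as required.

\end{document}
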